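\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\hslash}
\newcommand{\Schwartz}{\mathcal{S}}
\newcommand{\trace}{\textup{Trace}}
\newcommand{\re}{\mathrm{Re}}
\DeclareMathOperator{\cosech}{csch}
\DeclareMathOperator{\artanh}{artanh}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\abs}[1]{\lvert#1\rvert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Zeta functions of Heisenberg cycles by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

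\begin{abstract}
Let \(H\) be the harmonic oscillator on the line. Butler, Emerson and Schulz proved that the zeta function \(\trace(aH^{-s})\) extends meromorphically to \(\C\) for every element \(a\) of the rotation C*-algebra \(A_\h\). They obtained similar results for larger crossed products and for Diophantine flows. We give a short proof which uses no heat kernel, Mellin transform or pseudodifferential calculus. The diagonal of a \(k\)-fold commutator with the annihilation operator is the \(k\)th difference of a sequence of size \(O(n^{k/2})\), and the continuation follows by summation by parts. We also derive their integral formula for the zeta function, and its relation to ergodic time averages, without Mehler's formula.
\end{abstract}

\maketitle

\section{Introduction}

The irrational rotation algebra \(A_\h=C(\T)\rtimes_\h\Z\) has a concrete model on the real line, in which functions on \(\T=\R/\Z\) multiply and the generator of \(\Z\) translates by \(\h\). The index theory of differential operators with coefficients in this algebra goes back to Connes \cite{Connes}. One of the simplest such operators, the annihilation operator \(A=x+d/dx\), gives a spectral triple called the \emph{Heisenberg cycle}. Up to additive constants, its Laplacian is the harmonic oscillator
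\[ H=-\frac{d^2}{dx^2}+x^2 .\]
To apply the local index formula to this triple, one needs to continue the zeta functions
\[ \zeta(a,s):=\trace(aH^{-s}),\qquad \re(s)>1,\]
to the left of their half-plane of convergence.

For smooth \(a\), the continuation follows from the heat expansions of Lesch and Moscovici \cite{LM}, which rest on a pseudodifferential calculus for Heisenberg modules. Butler, Emerson and Schulz \cite{BES} found that smoothness is unnecessary. Their main analytic result is that \(\zeta(a,s)\) extends meromorphically to \(\C\) for \emph{every} \(a\in A_\h\), with at most a simple pole at \(s=1\). They also treat crossed products of \(C_u(\R)\), the algebra of bounded uniformly continuous functions, by cyclic and by Diophantine groups of translations. Their proof turns Mehler's formula for the heat kernel into integral formulas by the Mellin transform. It then uses integration by parts for multiplication operators and a separate heat kernel estimate for translations. Savin and Schrohe \cite{SS} prove a continuation theorem for algebras generated by Weyl, metaplectic and Shubin operators, using stationary phase, and compute the heat traces of Weyl operators from Mehler's formula.

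In this note we work directly with the Dirichlet series defining \(\zeta(a,s)\). The argument has two steps.

First, suppose that \(a\) is obtained from a bounded operator \(b\) by commuting \(k\) times with \(A\). Then the diagonal of \(a\) in the Hermite basis is the \(k\)th difference of the diagonal of \(bA^k\). The latter grows like \(n^{k/2}\) at most, while each summation by parts gains a full power of \(n\). So \(\zeta(a,s)\) is analytic for \(\re(s)>1-k/2\).

Second, if \(U_\alpha\) is translation by \(\alpha\), then
\[ [A,gU_\alpha]=(g'+\alpha g)U_\alpha .\]
Finding \(b\) therefore amounts to solving \(g'+\alpha g=f\) in bounded functions. For \(\alpha\ne0\) this is always possible. For \(\alpha=0\) it is the cohomological equation of dynamics. Thus one estimate handles both multiplication operators and translations. For \(a\in A_\h\) with trace \(\tau(a)\), the outcome is that
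\[ \zeta(a,s)-\tau(a)\,(1-2^{-s})\,\zeta_R(s) \]
is entire, where \(\zeta_R\) is the Riemann zeta function.

Several ingredients have precedents. The separation of the identity coefficient from the others, and the use of bounded anti-derivatives, come from \cite{BES}. Commutators were used to continue zeta functions by Higson \cite{Higson}, following Guillemin, and by Gautier-Baudhuit \cite{GB}. Their arguments use asymptotic expansions of commutators with complex powers, where we have an exact finite difference. Our second step is a form of the non-stationary phase principle, and the fact that Weyl operators are eigenvectors for commutation with \(A\) is used in \cite{SS}. Continuing a Dirichlet series by repeated partial summation is classical \cite{HR}.

The continuation theorem is proved in Sections 2 and 3. Section 4, on which that proof does not depend, recovers the integral formula of \cite[Theorem 3.1]{BES} and the dynamical description of the residue. We do not revisit the K-theory computations of \cite{BES}. Statement numbers in \cite{BES} refer to the 2020 arXiv version.

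\section{Finite differences from the canonical commutation relations}

Let \(A=x+d/dx\) and \(A^*=x-d/dx\) act on the Schwartz space \(\Schwartz\). The Hermite functions \(\psi_0,\psi_1,\ldots\in\Schwartz\) are real, form an orthonormal basis of \(L^2(\R)\), and satisfy
\begin{equation}\label{ladder}
H\psi_n=(2n+1)\psi_n,\qquad A\psi_n=\sqrt{2n}\,\psi_{n-1},\qquad A^*\psi_n=\sqrt{2n+2}\,\psi_{n+1},
\end{equation}
where \(\psi_{-1}=0\). This is all we assume about the oscillator. Inner products are linear in the first variable. For a bounded operator \(a\) and \(\re(s)>1\),
\[ \zeta(a,s)=\sum_{n\ge0}\langle a\psi_n,\psi_n\rangle\,(2n+1)^{-s}.\]
This expression is norm continuous in \(a\), and \(\zeta(1,s)=(1-2^{-s})\zeta_R(s)\).

\begin{definition}
For bounded operators \(a,b\) on \(L^2(\R)\), we write \(a=[A,b]\) if
\begin{equation}\label{weak}
\langle a\xi,\eta\rangle=\langle b\xi,A^*\eta\rangle-\langle bA\xi,\eta\rangle\qquad\text{for all }\xi,\eta\in\Schwartz .
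\end{equation}
We call \(b\) a \emph{\(k\)th primitive} of \(a\) if there are bounded operators \(a=b_0,b_1,\ldots,b_k=b\) with \(b_j=[A,b_{j+1}]\) for \(0\le j<k\).
\end{definition}

\begin{proposition}\label{key}
Let \(k\ge1\), and let \(b\) be a \(k\)th primitive of \(a\). Then \(\zeta(a,s)\) extends analytically to \(\re(s)>1-k/2\), and there
\[ \abs{\zeta(a,s)}\le C_k(s)\,\norm{b},\]
where \(C_k\) is a locally bounded function which does not depend on \(a\) or \(b\).
\end{proposition}

\begin{proof}
Write \((\Delta c)_n=c_{n+1}-c_n\), and put \(c^{(j)}_n=\langle b_jA^j\psi_n,\psi_n\rangle\). By \eqref{ladder},
\[ \langle b_{j+1}A^j\psi_n,A^*\psi_n\rangle=\sqrt{2n+2}\,\langle b_{j+1}A^j\psi_n,\psi_{n+1}\rangle=c^{(j+1)}_{n+1}.\]
So \eqref{weak}, with \(\xi=A^j\psi_n\) and \(\eta=\psi_n\), says that \(c^{(j)}=\Delta c^{(j+1)}\). With \(c:=c^{(k)}\) we obtain
\[ \langle a\psi_n,\psi_n\rangle=(\Delta^kc)_n,\qquad \abs{c_n}\le(2n)^{k/2}\norm{b},\qquad c_0=\cdots=c_{k-1}=0 .\]

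Put \(w_n=(2n+1)^{-s}\), and take \(\re(s)>1+k/2\), so that the sums below converge absolutely. Sum by parts \(k\) times. There are no boundary terms, because \(c_0,\ldots,c_{k-1}\) vanish. Hence
\begin{equation}\label{abel}
\zeta(a,s)=\sum_{n\ge0}(\Delta^kc)_n\,w_n=(-1)^k\sum_{n\ge0}c_{n+k}\,(\Delta^kw)_n .
\end{equation}
By the fundamental theorem of calculus,
\[ (-1)^k(\Delta^kw)_n=s(s+1)\cdots(s+k-1)\int_{[0,2]^k}(2n+1+t_1+\cdots+t_k)^{-s-k}\,dt .\]
Now let \(\sigma=\re(s)>1-k/2\). The integral has modulus at most \(2^k(2n+1)^{-\sigma-k}\). Since \(2n+2k\le 2k(2n+1)\), the \(n\)th term on the right of \eqref{abel} has modulus at most
\[ (8k)^{k/2}\,\abs{s(s+1)\cdots(s+k-1)}\;\norm{b}\;(2n+1)^{-\sigma-k/2}.\]
That series of entire functions therefore converges locally uniformly for \(\sigma>1-k/2\), with the asserted bound.
\end{proof}

We next produce primitives. Let \((U_\alpha\xi)(x)=\xi(x-\alpha)\), and let bounded functions act by multiplication.

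\begin{lemma}\label{primitives}
Let \(f\) be bounded and continuous on \(\R\), and let \(k\ge1\).
\begin{itemize}
\item[a)] If \(\alpha\ne0\), then \(fU_\alpha\) has a \(k\)th primitive of norm at most \(\abs{\alpha}^{-k}\norm{f}\).
\item[b)] If \(f\) has \(k\) successive bounded anti-derivatives, then the last of them is a \(k\)th primitive of \(f\).
\end{itemize}
\end{lemma}

\begin{proof}
Let \(g\in C^1(\R)\), with \(g\) and \(g'\) bounded. For \(\xi\in\Schwartz\) we have
\[ \Bigl(x+\frac{d}{dx}\Bigr)\bigl(g(x)\xi(x-\alpha)\bigr)-g(x)\,(A\xi)(x-\alpha)=\bigl(g'(x)+\alpha g(x)\bigr)\,\xi(x-\alpha).\]
Pairing with \(\eta\in\Schwartz\) and integrating by parts gives \([A,gU_\alpha]=(g'+\alpha g)U_\alpha\). The case \(\alpha=0\) is b). For a), set
\[ g(x)=\int_{-\infty}^x e^{\alpha(y-x)}f(y)\,dy\quad(\alpha>0),\qquad
g(x)=-\int_x^{\infty}e^{\alpha(y-x)}f(y)\,dy\quad(\alpha<0).\]
Then \(g'+\alpha g=f\) and \(\norm{g}\le\norm{f}/\abs{\alpha}\). Repeat this \(k\) times.
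\end{proof}

\section{Zeta functions of crossed products and flows}

Let \(\Lambda\) be a subgroup of \(\R\), with the discrete topology. The C*-algebra \(C_u(\R)\rtimes\Lambda\) acts on \(L^2(\R)\), and the finite sums \(\sum f_\alpha U_\alpha\) are dense in it. As in any crossed product by a discrete group, the coefficient maps extend continuously. So each element \(a\) has Fourier coefficients \(f_\alpha\in C_u(\R)\), and \(\norm{f_\alpha}\le\norm{a}\).

A finitely generated \(\Lambda\), with word length \(\abs{\,\cdot\,}_\Lambda\), is \emph{Diophantine} if there are \(C,\gamma>0\) such that \(\abs{\alpha}\ge C\abs{\alpha}_\Lambda^{-\gamma}\) for all nonzero \(\alpha\in\Lambda\).

The following theorem and its corollaries give the continuation results of \cite[Theorem 3.18, Corollary 3.19, Theorems 3.23 and 3.25]{BES}. Remark \ref{hypotheses} explains how the hypotheses of the last two must be read.

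\begin{theorem}\label{main}
Let \(a\in C_u(\R)\rtimes\Lambda\) have Fourier coefficients \(f_\alpha\). Assume that either
\begin{itemize}
\item[a)] \(\Lambda=\h\Z\) with \(\h\neq0\), and \(a\) is arbitrary; or
\item[b)] \(\Lambda\) is Diophantine, and \(a=\sum f_\alpha U_\alpha\) with \(\sum\norm{f_\alpha}\,\abs{\alpha}_\Lambda^m<\infty\) for all \(m\ge 0\).
\end{itemize}
Then \(\zeta(a,s)-\zeta(f_0,s)\) extends to an entire function. In particular, if \(\zeta(f_0,s)\) extends meromorphically to \(\C\), then so does \(\zeta(a,s)\), with the same poles and residues.

If in addition \(f_0-L\) has bounded anti-derivatives of all orders for some constant \(L\), then
\[ \zeta(a,s)-L\,(1-2^{-s})\,\zeta_R(s)\]
extends to an entire function. So \(\zeta(a,s)\) is meromorphic on \(\C\), and its only possible pole is a simple one at \(s=1\), with residue \(L/2\).
\end{theorem}

\begin{remark}
The factor \(1/2\) is forced by the case \(a=1\), since the eigenvalues of \(H\) are the odd positive integers. It is missing where the 2020 version of \cite{BES} identifies the residue with a trace or a mean value.
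\end{remark}

We give the two applications first, and then the proof.

\begin{corollary}\label{rotation}
Let \(\h\ne0\), and let \(a\) be any element of the C*-algebra \(A_\h\). Then \(\zeta(a,s)-\tau(a)(1-2^{-s})\zeta_R(s)\) extends to an entire function.
\end{corollary}

\begin{proof}
Here \(f_0\) is continuous and \(1\)-periodic, and \(\tau(a)=\int_0^1f_0\). A continuous periodic function of mean zero has a periodic anti-derivative, which can be chosen to have mean zero again. So case a) of the theorem applies with \(L=\tau(a)\).
\end{proof}

Now let \(\varphi_t\) be a smooth flow on a compact manifold \(M\), with generator \(X\) and an invariant probability measure \(\mu\). For \(p\in M\) and \(f\in C(M)\), put \(f_p(t)=f(\varphi_tp)\). The map \(f\mapsto f_p\) induces a *-homomorphism \(\pi_p\colon C(M)\rtimes\Lambda\to C_u(\R)\rtimes\Lambda\).

\begin{corollary}\label{flows}
Suppose that \(Xu=f\) has a smooth solution whenever \(f\) is smooth and \(\int f\,d\mu=0\). Let \(a\in C(M)\rtimes\Lambda\) satisfy a) or b) above, and assume that its coefficient \(f_0\) lies in \(C^\infty(M)\). Then for every \(p\in M\),
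\[ \zeta(\pi_p(a),s)-\Bigl(\int_Mf_0\,d\mu\Bigr)(1-2^{-s})\,\zeta_R(s)\]
extends to an entire function.

This applies to the linear flow on \(\T^d\) with velocity \(\omega\), if there are \(C,\gamma>0\) with \(\abs{m\cdot\omega}\ge C\abs{m}^{-\gamma}\) for all nonzero \(m\in\Z^d\). It also applies to the Schwartz subalgebra of \(A_\h\otimes A_{1/\h}\), if \(\h\) is a Diophantine irrational.
\end{corollary}

\begin{proof}
If \(Xu=f\), then \(u_p\) is a bounded anti-derivative of \(f_p\). We may subtract the mean from \(u\) and repeat. So the theorem applies with \(L=\int f_0\,d\mu\).

For a linear flow, solve \(Xu=f\) by dividing the \(m\)th Fourier coefficient of \(f\) by \(2\pi i\,m\cdot\omega\), which preserves rapid decay. Finally, \(A_\h\otimes A_{1/\h}\) is \(C(\T^2)\rtimes\Lambda\), for \(\omega=(1,1/\h)\) and \(\Lambda=\Z+\h\Z\). The conditions on \(\omega\) and on \(\Lambda\) both follow from \(\abs{m+n\h}\ge C(\abs{m}+\abs{n})^{-\gamma}\).
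\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For every \(k\ge2\), the number
\[ N_k(a):=\sum_{\alpha\ne0}\abs{\alpha}^{-k}\norm{f_\alpha}\]
is finite. In case a) it is at most \(2\abs{\h}^{-k}\zeta_R(k)\norm{a}\). In case b) it is at most \(C^{-k}\sum\norm{f_\alpha}\abs{\alpha}_\Lambda^{k\gamma}\).

By Proposition \ref{key} and Lemma \ref{primitives} a), each \(\zeta(f_\alpha U_\alpha,s)\) with \(\alpha\ne0\) is entire, and
\begin{equation}\label{sum}
\sum_{\alpha\ne0}\abs{\zeta(f_\alpha U_\alpha,s)}\le C_k(s)\,N_k(a),\qquad \re(s)>1-k/2,
\end{equation}
with locally uniform convergence. Since \(k\) is arbitrary, \(E(a,s):=\sum_{\alpha\ne0}\zeta(f_\alpha U_\alpha,s)\) is entire.

We claim that \(\zeta(a,s)=\zeta(f_0,s)+E(a,s)\) for \(\re(s)>1\). In case b) this holds because \(\sum f_\alpha U_\alpha\) converges in norm. In case a) both sides are bounded linear functionals of \(a\), by \eqref{sum} with \(k=2\), and they agree on finite sums. This proves the first assertion.

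Under the additional hypothesis, \(\zeta(f_0-L,s)\) is entire, by Proposition \ref{key} and Lemma \ref{primitives} b). This proves the second.
\end{proof}

\section{The integral formula and ergodic averages}

For bounded continuous \(f\) and \(r>0\), put
\[ G_f(r)=\frac{1}{2\sqrt{\pi}}\int_\R f(rx)\,e^{-x^2}dx .\]
The next statement contains \cite[Theorem 3.1]{BES}. It involves only the diagonal of the heat kernel, which \eqref{ladder} determines through a first order differential equation. This way of finding the diagonal is the classical derivation of Bloch's distribution for an oscillator in thermal equilibrium \cite[\S30]{LL}.

\begin{theorem}\label{integral}
If \(f\) is bounded and continuous and \(\re(s)>1\), then
\[ \Gamma(s)\,\zeta(f,s)=\int_0^\infty t^{s-1}\cosech t\;G_f\bigl(\sqrt{\coth t}\,\bigr)\,dt .\]
The part of the integral over \([1,\infty)\) is an entire function of \(s\).
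\end{theorem}

\begin{proof}
For \(t>0\) let \(\rho_t(x)=\sum_ne^{-(2n+1)t}\psi_n(x)^2\). By \eqref{ladder} and the inequality \(\norm{\xi}_\infty^2\le2\norm{\xi}_2\norm{\xi'}_2\), the sup norms of \(\psi_n\) and \(\psi_n'\) grow at most polynomially. So we may differentiate termwise in \(x\).

By \eqref{ladder} again, \(\psi_n\cdot A\psi_n=\psi_{n-1}\cdot A^*\psi_{n-1}\). Multiplying by \(2e^{-(2n+1)t}\) and summing gives
\[ 2x\rho_t+\rho_t'=e^{-2t}\,(2x\rho_t-\rho_t'),\qquad\text{that is,}\qquad \rho_t'=-2x\tanh t\cdot\rho_t .\]
So \(\rho_t\) is a multiple of \(e^{-x^2\tanh t}\). Its integral is \(\sum_n e^{-(2n+1)t}=\frac12\cosech t\), and therefore
\[ \int_\R f\rho_t\,dx=\cosech t\;G_f\bigl(\sqrt{\coth t}\,\bigr).\]
The formula now follows from \(\Gamma(s)(2n+1)^{-s}=\int_0^\infty t^{s-1}e^{-(2n+1)t}dt\) and Fubini's theorem. The last assertion holds because \(G_f\) is bounded and \(\cosech t\) decays exponentially.
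\end{proof}

The residue can now be identified by essentially the argument of \cite[Theorem 3.12, Corollary 3.14]{BES}.

\begin{corollary}\label{means}
If \(f\) is bounded and continuous, then
\[ \lim_{s\to1^+}(s-1)\,\zeta(f,s)=\lim_{\lambda\to\infty}\int_0^1G_f(v^{-\lambda})\,dv,\]
and either limit exists if the other does. If \(\frac1T\int_0^Tf\to L\) as \(T\to\pm\infty\), then both limits equal \(L/2\).
\end{corollary}

\begin{proof}
Substituting \(u=\tanh t\) in Theorem \ref{integral} gives, uniformly for \(1<s\le2\),
\[ \Gamma(s)\,\zeta(f,s)=\int_0^1\frac{(\artanh u)^{s-1}}{u\sqrt{1-u^2}}\,G_f(u^{-1/2})\,du=\int_0^1u^{s-2}\,G_f(u^{-1/2})\,du+O(1).\]
Indeed, the two weights differ by \(O(u^s)\) near \(0\), and have a common integrable bound near \(1\). Multiply by \(s-1\) and put \(v=u^{s-1}\), \(\lambda=1/(2s-2)\). This gives the first assertion.

For the second, let \(F(T)=\int_0^Tf\). By integration by parts and dominated convergence,
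\[ G_f(r)=\frac1{\sqrt\pi}\int_\R\frac{F(rx)}{rx}\,x^2e^{-x^2}dx\longrightarrow\frac L2\qquad(r\to\infty).\]
Apply dominated convergence once more, in \(v\).
\end{proof}

In particular, let \(\mu\) be an ergodic invariant probability measure for a flow on \(M\), and let \(f\in C(M)\). Birkhoff's theorem then gives \((s-1)\zeta(f_p,s)\to\frac12\int f\,d\mu\) as \(s\to1^+\), for almost every \(p\).

\begin{remark}\label{hypotheses}
As printed in 2020, \cite[Theorem 3.23]{BES} assumes only that the limit in Corollary \ref{means} exists for \(f_0\), and \cite[Theorem 3.25]{BES} requires smoothness only along the flow. Their arguments need, respectively, that \(\zeta(f_0,s)\) is meromorphic and that \(f_0\in C^\infty(\T^2)\). These are the hypotheses we have used. The weaker ones do not suffice, as the following example shows.

Let \(\h\) be irrational. Choose \(\omega_j\in2\pi(\Z+\h^{-1}\Z)\) with \(0<\omega_j\le e^{-j}\), and put
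\[ f(x)=\sum_{j\ge1}j^{-2}\cos\omega_jx .\]
This is the restriction to an orbit of a continuous function on \(\T^2\) which is smooth along the flow. Its time average is zero, so \((s-1)\zeta(f,s)\to0\) as \(s\to1^+\). If \(\zeta(f,s)\) were meromorphic at \(s=1\), it would therefore be bounded there. But Theorem \ref{integral} and Fatou's lemma give
\[ \liminf_{s\to1^+}\zeta(f,s)\ge\frac12\sum_{j\ge1}j^{-2}\int_{\omega_j^2}^1\cosech t\;e^{-\frac14\omega_j^2\coth t}\,dt\ge\textup{const.}\sum_{j\ge1}\frac1j=\infty .\]
\end{remark}

\end{document}
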